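\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{Theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cG}{\mathcal{G}}

\title[Locally homogeneous structures of low regularity]{Locally homogeneous $C^0$-pseudo-Riemannian manifolds and H\"older $G$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lorentzian metrics of low regularity, locally homogeneous spaces, Myers--Steenrod theorem, elliptic $G$-structures}

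\begin{document}

\begin{abstract}
Locally homogeneous continuous metrics of arbitrary signature are real analytic, and locally homogeneous H\"older $G$-structures of elliptic type are smooth. We also prove the Myers--Steenrod theorem for continuous metrics of arbitrary signature.
\end{abstract}
\maketitle

\section{Introduction}

Lebedeva and Nepechiy \cite{LN} proved that a continuous Riemannian metric which looks the same at all points is smooth. We show that this phenomenon requires neither an invariant distance nor a finite-dimensional group of symmetries.

\begin{MainTheorem}[Homogeneity forces regularity]
Let $M$ be a $C^1$-manifold with a geometric structure whose local $C^1$-automorphisms act transitively.
\begin{enumerate}
\item If the structure is a continuous pseudo-Riemannian metric, of any signature, then it is real analytic in an analytic atlas compatible with the $C^1$-structure.
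\item If it is a H\"older continuous $G$-structure, where $G\subset GL_n(\R)$ is closed and its Lie algebra contains no matrix of rank one, then it is $C^\infty$ in a smooth atlas compatible with the $C^1$-structure.
\end{enumerate}
\end{MainTheorem}

In (1) we obtain a transitive local Lie group of isometries. In particular a locally homogeneous $C^0$-spacetime is described by a pair of Lie algebras and an invariant scalar product on their quotient. Part (2) covers all $G$-structures of finite type, for example conformal structures of any signature in dimension at least three. It also covers almost complex structures, whose local automorphisms may depend on infinitely many parameters.

Distance preserving maps of continuous Riemannian metrics need not be differentiable \cite{CH}. We therefore work with a class of \emph{weak isometries} (Definition~\ref{def:weak}). It contains the $C^1$-isometries, and in Riemannian signature it consists of all locally distance preserving homeomorphisms. Theorem~\ref{thm:weak} is the version of (1) for weak isometries, and its proof recovers the main result of \cite{LN}. Without any homogeneity assumption, the same methods extend the theorem of Myers and Steenrod \cite{MS}.

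\begin{Theorem}[Myers--Steenrod in arbitrary signature]
Let $g$ be a continuous pseudo-Riemannian metric on a connected $n$-manifold $M$. Let $H$ be a group of weak isometries of $M$, for instance the group of all $C^1$-isometries. Then the closure of $H$ in the homeomorphism group of $M$ is a Lie group of dimension at most $n(n+1)/2$. It consists of weak isometries, and only its identity element fixes a non-empty open set pointwise.
\end{Theorem}

Earlier regularity theorems for locally homogeneous spaces concern metric spaces. Berestovskii \cite{Ber} described the globally homogeneous length manifolds. Local results are due to Pediconi \cite{Ped}, who assumes a transitive local group, to Lebedeva and Nepechiy \cite{LN}, and, for RCD spaces, to Honda and Nepechiy \cite{HN}. For smooth $G$-structures of finite type, and of elliptic type on compact manifolds, the automorphism group is classically a Lie group \cite{Ko}. Below Lipschitz regularity a Lorentzian metric has no geodesic equation, and its light cones may have interior \cite{CG}. Only recently did Braun \cite{Br} show that $C^1$-isometries of $C^{0,\alpha}$ Lorentzian metrics are of class $C^{1,\alpha}$.

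The Riemannian argument starts from the equicontinuity of isometries. This yields compact isotropy groups, to which the Lipschitz case \cite{RS} of the Hilbert--Smith conjecture applies. In indefinite signature isotropy groups need not be compact and there is no a priori equicontinuity. Even the full Hilbert--Smith conjecture, a proof of which has been announced in \cite{OAI}, takes local compactness as a hypothesis. We use no case of that conjecture.

For (1) we follow the outline of \cite{LN}: Baire's theorem, an extension property, a local group, and Hilbert's fifth problem. The extension property and local compactness need different proofs. The graph of an isometry is a null submanifold of $M\times M$, a viewpoint familiar from smooth Lorentzian dynamics \cite{Ze}. Exchanging the negative coordinates of source and target turns it into the graph of an almost isometry of Euclidean space. For linear maps this is the Potapov--Ginzburg transform \cite{AI}. Euclidean rigidity \cite{Jo,FJM} then controls the total variation of the isometry; for earlier work on the stability of Lorentz transformations see \cite{Gu}. Together with the invariance of volume, this gives compactness. Averaging the iterates of an isometry, as Bochner and Montgomery \cite{BM} do for $C^1$-actions, gives an approximate infinitesimal generator. These generators yield the extension property.

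The proof of (2) is independent and uses no structure theory of groups. We choose coordinates by an elliptic gauge condition, in the spirit of \cite{DK,Br}, and show that homogeneity improves any given H\"older exponent. That homogeneity under maps of a given class can force regularity of that class is known from \cite{RSS}. Here the regularity of the maps has to be gained at the same time. We do not know whether (2) holds for all continuous $G$-structures of elliptic type.

Section~\ref{sec:prelim} introduces weak isometries and pseudogroups. Section~\ref{sec:ext} establishes the extension property. In Section~\ref{sec:lie} we deduce the Myers--Steenrod theorem and part (1). Part (2) is proved in Section~\ref{sec:G}.

\section{Preliminaries}\label{sec:prelim}

Manifolds are Hausdorff, second countable and of dimension $n$. We identify chart domains with their images. The symbol $B_r(x)$ denotes a Euclidean ball, $B_r=B_r(0)$, and $\lambda B$ is the ball concentric with $B$ and $\lambda$ times as large.

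\subsection{\texorpdfstring{$C^0$}{C0}-pseudo-Riemannian manifolds}
Let $g$ be a continuous field of non-degenerate quadratic forms of signature $(p,q)$ on a $C^1$-manifold $M$. We write $x=(x_+,x_-)\in\R^p\times\R^q$ and $\eta(x)=|x_+|^2-|x_-|^2$. A chart is \emph{$\varepsilon$-flat} if $|g_x(v)-\eta(v)|\le\varepsilon|v|^2$ throughout. Every point lies in such a chart. After dilating the coordinates and multiplying $g$ by a constant, the chart contains as large a ball as we wish.

\begin{defi}[Weak isometry]\label{def:weak}
A homeomorphism $f$ between open subsets of $M$ is a weak isometry if for every $z$ in its domain, in charts around $z$ and $f(z)$,
\[
g_z(x-x')-g_{f(z)}\big(f(x)-f(x')\big)=o\big(|x-x'|^2+|f(x)-f(x')|^2\big)\quad\text{as }x,x'\to z.
\]
\end{defi}

The condition does not depend on the charts, and it holds for $C^1$-diffeomorphisms with $f^*g=g$. If $q=0$, it says that $f$ is $(1+o(1))$-bilipschitz near every point, that is, $f$ locally preserves distances.

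\begin{lem}[Parametrization of the graph]\label{lem:graph}
Let $\Omega,\Omega'$ be $\varepsilon$-flat charts with $\varepsilon\le1/100$. Let $f$ be a weak isometry defined on $B_{3r}(x_0)\subset\Omega$, and assume $B_{3r}(f(x_0))\subset\Omega'$. On $U=B_{3r}(x_0)\cap f^{-1}(B_{3r}(f(x_0)))$ put
\[
\Phi(x)=(x_+,f_-(x)),\qquad \Psi(x)=(f_+(x),x_-).
\]
Then $\Phi$ is a local homeomorphism. On $W=B_{2r}(\Phi(x_0))$ it has a continuous right inverse $X$ with $X(\Phi(x_0))=x_0$, and $F=\Psi\circ X$ is locally $(1+3\varepsilon)$-bilipschitz. Thus
\begin{equation}\label{eq:param}
X(w)=(w_+,F_-(w)),\qquad f(X(w))=(F_+(w),w_-),
\end{equation}
and $X$ is a Lipschitz homeomorphism onto an open set.
\end{lem}

\begin{proof}
Let $\Delta$ denote the difference of values at two points. Then
\[
|\Delta\Phi|^2-|\Delta\Psi|^2=\eta(\Delta x)-\eta(\Delta f),\qquad
|\Delta\Phi|^2+|\Delta\Psi|^2=|\Delta x|^2+|\Delta f|^2.
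\]
Near each point of $U$, the absolute value of the first expression is at most $2\varepsilon$ times the second. Hence $|\Delta\Phi|$ and $|\Delta\Psi|$ locally agree up to the factor $1+3\varepsilon$, and $|\Delta x|,|\Delta f|\le1.45\,|\Delta\Phi|$. By invariance of domain, $\Phi$ is a local homeomorphism.

Along a partial lift of a radius of $W$ starting at $x_0$, both $x$ and $f(x)$ travel at most $2.9r$. So the lift stays in a compact subset of $U$. Therefore all radii lift completely, and by the monodromy theorem their lifts form a continuous map $X$.
\end{proof}

\begin{cor}[Volume and limits]\label{cor:vol}
A weak isometry $f$ preserves $\vol_g$. It is differentiable almost everywhere, with $f^*g=g$. A homeomorphism which near each point is a uniform limit of weak isometries is a weak isometry.
\end{cor}

\begin{proof}
Where $F$ is differentiable, Definition~\ref{def:weak} gives $X^*g=(f\circ X)^*g$. The area formula for the injective Lipschitz maps $X$ and $f\circ X$ shows that volume is preserved. It also shows that almost every point of $X(W)$ is the image of a point where $DX$ exists and is invertible. There $f$ is differentiable and $f^*g=g$.

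Let $f_j\to f$ uniformly near $z$, and choose charts with $g_z=g_{f(z)}=\eta$. Given $\varepsilon$, Lemma~\ref{lem:graph} applies with a common $r$ to all $f_j$ with $j$ large. The maps $F_j$ are $(1+3\varepsilon)$-Lipschitz, so a subsequence converges to a map $F$ for which \eqref{eq:param} holds. The limit $X$ is a right inverse of $\Phi$, hence injective and open. Thus $|\Delta\Psi|\le(1+3\varepsilon)|\Delta\Phi|$ near $z$. Replacing $g$ by $-g$ interchanges $\Phi$ and $\Psi$. Since $\varepsilon$ is arbitrary, $f$ is a weak isometry.
\end{proof}

\begin{thm}[Euclidean rigidity {\cite[Theorem 3.1]{FJM}}]\label{thm:FJM}
For a Lipschitz map $F$ from a ball $W\subset\R^n$ to $\R^n$ there is $O\in SO(n)$ with
$\|DF-O\|_{L^2(W)}\le C(n)\|\operatorname{dist}(DF,SO(n))\|_{L^2(W)}$.
\end{thm}

\subsection{Pseudogroups and local groups}
A \emph{pseudogroup} $\Gamma$ on $M$ is a family of homeomorphisms between open subsets which contains $\id_M$ and is stable under restriction, inversion and composition. We call it \emph{closed} if it contains every homeomorphism between open sets which near each point is a uniform limit of elements of $\Gamma$. We do not claim that arbitrary compositions of weak isometries are weak isometries. All our statements concern pseudogroups consisting of weak isometries, such as the pseudogroup of $C^1$-isometries.

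\begin{lem}[Closure]\label{lem:closure}
Every pseudogroup of weak isometries is contained in a closed pseudogroup of weak isometries.
\end{lem}

\begin{proof}
By Zorn's lemma it lies in a maximal pseudogroup $\Gamma$ of weak isometries. If injective maps $f_j$ converge uniformly near $z$ to a homeomorphism $f$, then by degree theory the $f_j^{-1}$ are eventually defined on a fixed neighborhood of $f(z)$, and they converge there to $f^{-1}$. So the homeomorphisms which are locally limits of elements of $\Gamma$ form a pseudogroup. By Corollary~\ref{cor:vol} and maximality it equals $\Gamma$.
\end{proof}

\begin{lem}[Uniform domains]\label{lem:baire}
Let $\Gamma$ be a transitive pseudogroup and $z$ a point in a chart. For all sufficiently small $r$ and every $\lambda>0$, the set
\[
\{f(z): f\in\Gamma\text{ is defined on }B_r(z),\ \|f-\id\|_{C^0(B_r(z))}\le\lambda\}
\]
is not meagre. If $\Gamma$ consists of $C^1$-diffeomorphisms, the same holds with the $C^1$-norm.
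\end{lem}

\begin{proof}
By Baire's theorem there is $r$ such that the images of $z$ under the elements with domain $B_{2r}(z)$ form a non-meagre set. These elements form a separable metrizable space under local $C^0$-convergence, respectively $C^1$-convergence. So there are countably many $f_i$ among them such that each $f$ among them satisfies $\|f_i^{-1}f-\id\|\le\lambda$ on $B_r(z)$ for some $i$. The claim follows.
\end{proof}

A \emph{local group} is a Hausdorff space with a unit and with continuous product and inversion defined on open sets, satisfying the group axioms where they make sense. See \cite{Go} for the precise definition.

\begin{thm}[Hilbert's fifth problem \cite{MZ,Go}]\label{thm:H5}
Suppose that a locally compact group, respectively local group, has a neighborhood of the unit which contains no non-trivial subgroup. Then it is a Lie group, respectively locally isomorphic to a Lie group.
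\end{thm}

\section{Isometry extensions}\label{sec:ext}

Throughout this section $\Gamma$ is a closed pseudogroup of weak isometries, not necessarily transitive. Positive constants $C,c$, and those implicit in $O(\cdot)$, depend only on $n$. We fix $\delta>0$, sufficiently small in terms of $n$, and a $\delta^{2n}$-flat chart $\Omega\supset B_{400}$. The set of elements of $\Gamma$ with domain $B_R$ is denoted by $\Gamma_R$.

\begin{defi}[Escape time]
For $f\in\Gamma$ and a ball $B\subset\Omega$ of radius $r$, let $N(f,B)\in\{0,1,\dots,\infty\}$ be the supremum of all $N$ such that $f,f^2,\dots,f^N$ are defined on $B$ and move its points by at most $\delta r$. We write $N(f)=N(f,B_1)$.
\end{defi}

Our aim is the following statement, which will allow us to compose isometries without losing part of their domain.

\begin{prop}[Extension property]\label{prop:ext}
There are radii $200<R_1<R_2<300$ with the following property. Given $\lambda>0$, every $f\in\Gamma_{R_1}$ with sufficiently large $N(f)$ extends to an element of $\Gamma_{R_2}$ which moves points by at most $\lambda$.
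\end{prop}

In Section~\ref{sub:small} we show that smallness of an isometry propagates through its domain, and we deduce compactness. In Section~\ref{sub:gen} we construct approximate generators and use them to factor $f$ into isometries with larger domains.

\subsection{Small isometries}\label{sub:small}
Let $\mathfrak p$ be the space of Killing fields of $\eta$, that is, of affine maps $\xi:\R^n\to\R^n$ with linear part in $\mathfrak{so}(p,q)$. Its dimension is $n(n+1)/2$. We use the norm $\|\xi\|=\sup_{B_1}|\xi|$. Note that $|\xi|\le R\|\xi\|$ on $B_R$ for $R\ge1$.

\begin{lem}[Approximation by a Killing field]\label{lem:small}
There is $\lambda_*=\lambda_*(n)>0$ such that the following holds for $\delta\le\lambda\le\lambda_*$. Let $f=\id+u$ be a weak isometry defined on $B_{30}$ with $|u|\le\lambda$ on $B_1$.
\begin{enumerate}
\item[(a)] There is $\xi\in\mathfrak p$ with $|u-\xi|\le C\lambda^2$ on $B_{19}$. In particular $\|\xi\|\le C\lambda$ and $|u|\le C\lambda$ on $B_{19}$.
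\item[(b)] The map $u$ has bounded variation on $B_{19}$, and $|Du|(B_{19})\le C\lambda$.
\item[(c)] Let $\tau\le1$. If every point of $B_2$ lies within distance $\tau$ of a point where $|u|\le\tau$, then $|u|\le7\tau$ on $B_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:graph} with $x_0=0$, $r=10$ and $\varepsilon=\delta^{2n}$. As $F$ is a local homeomorphism, $\det DF$ has constant sign. Theorem~\ref{thm:FJM} gives an orthogonal matrix $O$ with $\|DF-O\|_{L^2}\le C\varepsilon$. Since $DF$ is bounded, $\|DF-O\|_{L^{2n}}\le C\varepsilon^{1/n}=C\delta^2$. By Morrey's inequality, $|F-T|\le C\delta^2$ on $W$ for some $T(w)=Ow+b$. With $J(x)=(x_+,-x_-)$, formula \eqref{eq:param} gives
\begin{equation}\label{eq:u}
u(X(w))=J(F(w)-w),\qquad |X(w)-w|\le|F(w)-w|.
\end{equation}
On $B_1$ the maps $X\circ\Phi$ and $\id$ are lifts of $\Phi$ which agree at $0$, so they coincide. Hence each $x\in B_1$ is $\lambda$-close to a point $w=\Phi(x)$ with $|F(w)-w|\le\lambda$. It follows that $|O-I|+|b|\le C\lambda$. Thus $|F-\id|$ and $|X-\id|$ are at most $C\lambda$ on $W$. By degree theory, $X$ preserves orientation and $X(W)\supset B_{19}$.

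We have $O-I=S+O(\lambda^2)$ with $S$ skew-symmetric, and $JS\in\mathfrak{so}(p,q)$. By \eqref{eq:u}, the field $\xi(x)=J(Sx+b)$ satisfies (a).

For $\zeta\in C_c^\infty(B_{19})$, the area formula and the identity $\dv\cof DX=0$ yield
\[
\int u\,\partial_i\zeta\,dx=-\int_W(\zeta\circ X)\sum_j(\cof DX)_{ij}\,\partial_j(u\circ X)\,dw.
\]
So $|Du|(B_{19})\le C\int_W|DF-I|\le C\lambda$, which is (b).

For (c), let $x\in B_1$ and $w=\Phi(x)\in B_2$. Choose $x'=X(w')$ with $|x'-w|\le\tau$ and $|u(x')|\le\tau$. By \eqref{eq:u}, $|w-w'|\le2\tau$ and $|F(w')-w'|\le\tau$. Since $F-\id$ is $3$-Lipschitz, $|u(x)|=|F(w)-w|\le7\tau$.
\end{proof}

By rescaling, the lemma applies to every ball $B$ with $31B\subset\Omega$. To use it for iterates we must show that they are defined on a large ball. Call $B$ \emph{admissible} for $f$ if $200B$ lies in $\Omega$ and in the domain of $f$. We write $u_k=f^k-\id$.

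\begin{lem}[Comparison of escape times]\label{lem:escape}
Let $B$ be an admissible ball of radius $r$ for $f\in\Gamma$.
\begin{enumerate}
\item[(a)] The iterates $f^k$ with $k\le N(f,B)$ are defined on $30B$.
\item[(b)] If $B'\subset19B$ has radius at least $r/2$, then $N(f,B')\ge\lfloor N(f,B)/40\rfloor$.
\end{enumerate}
\end{lem}

\begin{proof}
Normalize $B=B_1$. We first claim that if $f^k$ is defined on $B_{30}$ and $k\ell\le N(f,B)$, then
\begin{equation}\label{eq:linear}
|u_k|\le19\delta/\ell+C\delta^2\quad\text{on }B_{19}.
\end{equation}
Indeed, let $\xi$ approximate $u_k$ as in Lemma~\ref{lem:small}(a). For $x\in B_1$ the points $f^{kj}(x)$ with $j\le\ell$ are $\delta$-close to $x$. Hence
\[
u_{k\ell}(x)=\sum_{j=0}^{\ell-1}u_k(f^{kj}(x))=\ell\,\xi(x)+O(\ell\delta^2).
\]
So $\|\xi\|\le\delta/\ell+C\delta^2$, which proves \eqref{eq:linear}. For $\ell=40$ its right side is at most $\delta/2$. Therefore (b) follows from (a).

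We prove the following by induction on $N\ge1$, for all admissible balls at once: if $N\le N(f,B)$, then $f,\dots,f^N$ are defined on $30B$. Put $N'=\max\{1,\lfloor N/40\rfloor\}$. Each $f^k$ with $k\le N$ is a composition of at most $80$ iterates with exponent at most $N'$. As $\delta$ is small, it suffices to show that the latter are defined on $B_{35}$ and move its points by at most $C\delta$.

If $N'=1$, apply Lemma~\ref{lem:small}(a) to $f$, first on $B_1$ and then on $B_2$. This gives $|u_1|\le C\delta$ on $B_{38}$. Otherwise $N'<N$, and by induction $f^k$ is defined on $B_{30}$ for $k\le N'$. By \eqref{eq:linear}, each ball $B'=B_{0.9}(x)$ with $|x|<18$ satisfies $N(f,B')\ge N'$. These balls are admissible. By induction and Lemma~\ref{lem:small}(a), the iterates $f^k$ with $k\le N'$ are defined on $19B'$ and satisfy $|u_k|\le C\delta$ there. The balls $19B'$ cover $B_{35}$.
\end{proof}

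\begin{cor}[Propagation of smallness]\label{cor:prop}
Let $U\subset M$ be open and connected.
\begin{enumerate}
\item[(a)] Suppose $200B\subset U\subset\Omega$, and let $K\subset U$ be compact. There is $C_K$, depending on $K,U,B$, such that for every $f\in\Gamma$ defined on $U$ and $1\le k\le N(f,B)/C_K$, the map $f^k$ is defined on $K$ and
\[
|f^k-\id|\le C_K\big(k/N(f,B)\big)^{1/6}\quad\text{on }K.
\]
In particular, $N(f,B)=\infty$ implies $f=\id$ on $U$.
\item[(b)] If $f_j\in\Gamma$ are defined on $U$ and converge to $\id$ uniformly on a non-empty open subset, then they converge to $\id$ locally uniformly on $U$.
\item[(c)] Two elements of $\Gamma$ which are defined on $U$ and agree on a non-empty open subset of $U$ agree on $U$.
\end{enumerate}
\end{cor}

\begin{proof}
There is $r_K>0$ such that each ball $B_{r_K}(x)$, $x\in K$, is reached from $B$ through admissible balls in a bounded number of steps as in Lemma~\ref{lem:escape}(b). Halving the radius $i$ more times gives
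\[
N\big(f,B_{2^{-i}r_K}(x)\big)\ge\lfloor N(f,B)/40^{\,i+i_K}\rfloor,
\]
with $i_K$ independent of $f$ and $x$. Since $40\le2^6$, this proves (a).

Under the hypothesis of (b), $N(f_j,B)\to\infty$ for small balls $B$ inside the given subset. Now apply (a) along chains of $\delta^{2n}$-flat charts.

For (c), let $x\in U$ lie in the closure of the open set where the germs of $f$ and $h$ agree. Then $f(x)=h(x)$, so $h^{-1}f$ is defined on a ball around $x$. By (b), applied to a constant sequence, it is the identity there. So that open set is closed in $U$.
\end{proof}

\begin{lem}[Compactness]\label{lem:compact}
Let $40\le R\le300$ and $\lambda\le\delta$. Suppose that $f_j\in\Gamma_R$ move points by at most $\lambda$. After passing to a subsequence, $f_jf_k^{-1}$ and $f_j^{-1}f_k$ tend to $\id$ uniformly on $B_1$ as $j,k\to\infty$, and $f_j$ converges locally uniformly on $B_{R-4\lambda}$ to an element of $\Gamma$.
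\end{lem}

\begin{proof}
By degree theory $f_j^{-1}$ is defined on $B_{R-\lambda}$. By Lemma~\ref{lem:small}(b) and the compactness of $BV$ in $L^1$, we may assume that $f_j$ and $f_j^{-1}$ converge in $L^1(B_{19})$. Invariance of volume gives
\[
\int_{B_3}|f_jf_k^{-1}-\id|\le C\int_{B_4}|f_j-f_k|\longrightarrow0.
\]
As $f_jf_k^{-1}\in\Gamma$, Lemma~\ref{lem:small}(c) turns this into uniform convergence on $B_1$. By Corollary~\ref{cor:prop}(b) the convergence is locally uniform on $B_{R-2\lambda}$. The same argument applies to $f_j^{-1}f_k$.

Since $f_j-f_k=(f_jf_k^{-1}-\id)\circ f_k$, the sequence $f_j$ converges locally uniformly on $B_{R-3\lambda}$, and likewise so does $f_j^{-1}$. Therefore $\lim f_j$ is injective on $B_{R-4\lambda}$. It belongs to $\Gamma$ because $\Gamma$ is closed.
\end{proof}

\subsection{Approximate generators}\label{sub:gen}
The error in Lemma~\ref{lem:small}(a) does not tend to zero with $u$. We now obtain an approximation with small \emph{relative} error, at the price of an exceptional set.

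Let $f\in\Gamma$ be defined on $B_{200}$, and suppose $1/\delta\le N=N(f)<\infty$. By Lemma~\ref{lem:escape}(a) and \eqref{eq:linear},
\begin{equation}\label{eq:short}
|u_k|\le C\delta^2\quad\text{on }B_{19}\quad\text{for }k\le\delta N.
\end{equation}
Let $\xi$ approximate $u_N$ as in Lemma~\ref{lem:small}(a), the choice depending only on $f|_{B_{200}}$. Since $f^{N+1}$ moves some point of $B_1$ by more than $\delta$, \eqref{eq:short} gives $\|\xi\|=\delta+O(\delta^2)$. We call $\xi_f=\xi/N$ the \emph{generator} of $f$. It satisfies
\begin{equation}\label{eq:size}
\frac{\delta}{2N(f)}\le\|\xi_f\|\le\frac{2\delta}{N(f)}.
\end{equation}
If $N(f)=\infty$, then $f=\id$ on $B_{200}$, and we put $\xi_f=0$.

\begin{lem}[Relative approximation]\label{lem:gen}
Let $1\le m\le\delta N(f)$. On $B_2$, outside a set of measure at most $C\sqrt\delta$, one has
\[
|f^m-\id-m\xi_f|\le C\sqrt\delta\,m\|\xi_f\|.
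\]
\end{lem}

\begin{proof}
We may assume $N=N(f)<\infty$. Put $\ell=\lfloor N/m\rfloor$ and $v=\frac1\ell\sum_{j=0}^{\ell-1}u_{mj}$. Telescoping gives
\begin{equation}\label{eq:tele}
u_m(x)+v(f^m(x))-v(x)=u_{m\ell}(x)/\ell\qquad(x\in B_2).
\end{equation}
By \eqref{eq:short}, $u_{m\ell}=u_N+O(\delta^2)$ on $B_2$. Moreover $N/(m\ell)=1+O(\delta)$. So the right side of \eqref{eq:tele} equals $m\xi_f(x)+O(\delta m\|\xi_f\|)$.

By Lemma~\ref{lem:small}(b), $|Dv|(B_{19})\le C\delta$. Let $E\subset B_3$ be the set where the Hardy--Littlewood maximal function of the measure $|Dv|$ on $B_{19}$ is at most $\sqrt\delta$. Then $B_3\setminus E$ has measure at most $C\sqrt\delta$, and the continuous map $v$ is $C\sqrt\delta$-Lipschitz on $E$; see the proof of \cite[Theorem 5.34]{AFP}. By invariance of volume, both $x$ and $f^m(x)$ lie in $E$ for all $x\in B_2$ outside a set of measure $C\sqrt\delta$. For such $x$ we have $|v(f^m(x))-v(x)|\le C\sqrt\delta\,|u_m(x)|$, and \eqref{eq:tele} gives the claim.
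\end{proof}

\begin{lem}[Generators are almost additive]\label{lem:add}
Let $m\ge1$, and let $f,h\in\Gamma$ and $f'=fh^{-m}$ be defined on $B_{200}$. If $N(f)$, $N(f')$ and $N(h)/m$ are at least $1/\delta$, then
\[
\|\xi_{f'}\|\le C\|\xi_f-m\xi_h\|+C\sqrt\delta\,\big(\|\xi_f\|+m\|\xi_h\|\big).
\]
\end{lem}

\begin{proof}
Each $y\in B_1$ has the form $h^m(x)$ with $x\in B_2$, and $f'(y)-y=f(x)-h^m(x)$. Apply Lemma~\ref{lem:gen} to $f'$, $f$ and $h^m$, and use that $h^m$ preserves volume. For $y$ in a set of at least half the measure of $B_1$ we obtain
\[
|\xi_{f'}(y)|\le2\|\xi_f-m\xi_h\|+C\sqrt\delta\,\big(\|\xi_f\|+m\|\xi_h\|+\|\xi_{f'}\|\big).
\]
The supremum of the affine map $\xi_{f'}$ over such a set is at least $c\|\xi_{f'}\|$. So the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
Partition the unit sphere of $\mathfrak p$ into finitely many pieces of diameter at most $\sqrt\delta$. For $R\in[201,299]$, call a piece \emph{$R$-essential} if it contains the direction of $\xi_f$ for elements $f\in\Gamma_R$ with arbitrarily large finite $N(f)$. The set of $R$-essential pieces decreases with $R$. Hence it is constant on some interval $[R,R+5\rho]$ with $\rho>0$. Put $R_1=R+\rho$ and $R_2=R+2\rho$.

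Let $f\in\Gamma$ be defined on $B_R$, with $N(f)$ finite and sufficiently large. Then the direction of $\xi_f$ lies in an $R$-essential piece. So we can choose $h\in\Gamma_{R+5\rho}$ with direction in the same piece and with $0<\|\xi_h\|\le\delta\|\xi_f\|$. For $m=\lfloor\|\xi_f\|/\|\xi_h\|\rfloor$ we have
\[
\|\xi_f-m\xi_h\|\le2\sqrt\delta\,\|\xi_f\|,\qquad m/N(h)\le4/N(f).
\]
By Corollary~\ref{cor:prop}(a), the map $\gamma=h^m$ is defined on $B_{R+4\rho}$ and moves its points by at most $C'N(f)^{-1/6}$, where $C'$ does not depend on $f$. Thus $f'=f\gamma^{-1}$ is defined on $B_{200}$. On $B_2$ it is as close to the identity as we wish, so $N(f')\ge1/\delta$. Lemma~\ref{lem:add} gives $\|\xi_{f'}\|\le C\sqrt\delta\,\|\xi_f\|$. By \eqref{eq:size},
\[
N(f')\ge2N(f).
\]
If $N(f)=\infty$, we take $\gamma=\id$.

Now start from $f_0=f\in\Gamma_{R_1}$ and iterate this step, putting $f_{i+1}=f_i\gamma_i^{-1}$. The displacements of the $\gamma_i$ have sum at most $\lambda'=C'\sum_{i\ge0}(2^iN(f))^{-1/6}$. For large $N(f)$ we have $\lambda'<\min\{\lambda,\delta,\rho/4\}$. Inductively every $f_i$ is then defined on $B_R$, so the iteration never stops.

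The products $\gamma_{i-1}\cdots\gamma_0$ are defined on $B_{R+3\rho}$ and move points by at most $\lambda'$. Since $f=f_i\gamma_{i-1}\cdots\gamma_0$ on $B_1$ and $f_i\to\id$ uniformly on $B_2$, they converge to $f$ on $B_1$. By Lemma~\ref{lem:compact}, a subsequence converges on $B_{R_2}$ to an element of $\Gamma$. This element extends $f$ by Corollary~\ref{cor:prop}(c).
\end{proof}

\section{Local Lie group structure}\label{sec:lie}

We first treat global groups, for which the extension property is not needed. Then we construct an analytic atlas from a transitive pseudogroup. Finally we show that the metric is analytic in this atlas.

\subsection{The isometry group}

\begin{proof}[Proof of the Myers--Steenrod theorem]
By Corollary~\ref{cor:vol} we may assume that $H$ is closed. By Lemma~\ref{lem:closure} it lies in a closed pseudogroup of weak isometries, so Section~\ref{sec:ext} applies. The last assertion of the theorem is Corollary~\ref{cor:prop}(c).

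Consider the closed neighborhood $V=\{f\in H:|f-\id|\le\delta\text{ on }B_{40}\}$ of the identity. By Lemma~\ref{lem:compact} and Corollary~\ref{cor:prop}(b), every sequence in $V$ has a subsequence for which $f_jf_k^{-1}$ and $f_j^{-1}f_k$ tend to $\id$ locally uniformly on $M$. The homeomorphism group, with the compact-open topology, is a Polish group. Hence it is complete in its two-sided uniformity, and the subsequence converges. So $V$ is compact. An element $f$ of a subgroup contained in $V$ has $N(f)=\infty$ and is therefore trivial. By Theorem~\ref{thm:H5}, $H$ is a Lie group.

Put $d=\dim\mathfrak p$ and $V_t=\{f\in H:N(f)\ge t\}$. This is a closed neighborhood of the identity. For large $t$ the generators of its elements lie in a ball of radius $2\delta/t$. Cover this ball by $C\delta^{-d/2}$ sets of diameter $\delta^{3/2}/t$. If $\xi_f$ and $\xi_h$ lie in the same set, then $N(fh^{-1})\ge ct/\sqrt\delta$ by Lemma~\ref{lem:add}. So a right Haar measure $\nu$ satisfies
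\[
\nu(V_t)\le C\delta^{-d/2}\,\nu\big(V_{ct/\sqrt\delta}\big)\quad\text{for all large }t.
\]
By Corollary~\ref{cor:prop} there is $c'>0$ such that the powers $f^k$, $k\le c't$, of any $f\in V_t$ stay in a fixed small exponential chart of $H$. Thus $V_t$ lies in the exponential image of a ball of radius $C'/t$, and $\nu(V_t)\le C''t^{-\dim H}$. Iterating the displayed inequality now gives $(c/\sqrt\delta)^{\dim H}\le C\delta^{-d/2}$. As $\delta$ is small in terms of $n$, we conclude that $\dim H\le d$.
\end{proof}

\subsection{Constructing the analytic atlas}\label{sub:atlas}
The rest of this section proves the following theorem and deduces part (1) of the Main Theorem.

\begin{thm}[Homogeneity under weak isometries]\label{thm:weak}
Let $\Gamma$ be a transitive pseudogroup of weak isometries of $(M,g)$. There are a real analytic pseudo-Riemannian manifold $(\hat M,\hat g)$ and a homeomorphism $\iota:M\to\hat M$ of locally bounded variation such that $\iota^*\hat g=g$ almost everywhere and $\iota\gamma\iota^{-1}$ is an analytic isometry for every $\gamma\in\Gamma$.
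\end{thm}

We may assume that $\Gamma$ is closed. Choose a chart as in Section~\ref{sec:ext}, scaled so that Lemma~\ref{lem:baire} holds with $z=0$ and $r=300$. Fix $\lambda<\min\{\delta,(R_2-R_1)/5\}$, and for small $\lambda_0>0$ put
\[
\cG=\Big\{f\in\Gamma_{R_1}:\sup_{B_1}|f-\id|<\lambda_0\Big\}.
\]
By Corollary~\ref{cor:prop}(c), the uniform distance on $B_1$ is a metric on $\cG$. For $f\in\cG$ we have $N(f,B_{1/2})\ge\lfloor\delta/(2\lambda_0)\rfloor$, so $N(f)$ is large by Lemma~\ref{lem:escape}(b). We choose $\lambda_0$ so small that each $f\in\cG$ has an extension $\tilde f\in\Gamma_{R_2}$ moving points by at most $\lambda$. The product of $f$ and $h$ is $\tilde f\circ h$, and the inverse of $f$ is $\tilde f^{-1}|_{B_{R_1}}$, whenever these maps lie in $\cG$.

\begin{prop}[A transitive local Lie group]\label{prop:lie}
The local group $\cG$ is locally isomorphic to a Lie group. For every neighborhood $V$ of its unit, $V\cdot0$ is a neighborhood of $0$.
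\end{prop}

\begin{proof}
By Lemma~\ref{lem:compact}, applied to the extensions, every sequence in $\cG$ has a subsequence converging uniformly on $B_{R_1}$ to an element of $\Gamma_{R_1}$. Hence $\cG$ is locally compact. By Corollary~\ref{cor:prop}(c) it also follows that convergence in $\cG$ implies uniform convergence on $B_{R_1}$. So the operations are continuous and have open domains. The group axioms hold on $B_1$, hence on $B_{R_1}$. An element of a subgroup of $\cG$ has $N(f)=\infty$ and is trivial. Thus Theorem~\ref{thm:H5} applies.

Let $V'$ be a compact symmetric neighborhood of the unit with $V'V'\subset V$. The set $V'\cdot0$ is compact and, by Lemma~\ref{lem:baire}, not meagre. So it has an interior point $f(0)$ with $f\in V'$. Then $f^{-1}V'\cdot0\subset V\cdot0$ is a neighborhood of $0$.
\end{proof}

The stabilizer of $0$ is closed in $\cG$, so it is a local Lie subgroup. By Proposition~\ref{prop:lie}, the orbit map identifies the local coset space with a neighborhood $U$ of $0$. This gives $U$ an analytic structure for which $\cG$, restricted to a neighborhood of the unit, acts analytically and transitively.

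\begin{lem}[All elements of $\Gamma$ are analytic]\label{lem:analytic}
Every $\gamma\in\Gamma$ between open subsets of $U$ is analytic.
\end{lem}

\begin{proof}
After composing with elements of $\cG$, it suffices to consider $\gamma$ near $0$ with $\gamma(0)=0$. Repeat the construction on a much smaller ball, whose closure lies in the image of $\gamma$. We obtain a local Lie group $\cG'$ and an analytic manifold $U'\ni0$. Near the unit, restriction and conjugation by $\gamma$ define two continuous local homomorphisms $\cG\to\cG'$. Such homomorphisms are analytic. Hence $\id$ and $\gamma$, regarded near $0$ as maps from $U$ to $U'$, are analytic and equivariant. They therefore have constant rank. Being homeomorphisms, they are analytic diffeomorphisms, and the claim follows.
\end{proof}

Since $\Gamma$ is transitive, its elements with values in $U$ form an analytic atlas on $M$. We denote the resulting manifold by $\hat M$ and the identity map $M\to\hat M$ by $\iota$. The pseudogroup $\Gamma$ acts analytically on $\hat M$.

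\subsection{Transporting the metric}

\begin{lem}[Comparison of the two atlases]\label{lem:BV}
The map $\iota$ has locally bounded variation and preserves null sets in both directions. Its approximate differential is invertible almost everywhere.
\end{lem}

\begin{proof}
A conjugate of $\cG$ acts transitively near any given point, so it suffices to work near $0$. Let $\nu$ be a right Haar measure on $\cG$. Let $\chi\ge0$ be a smooth function of integral one supported close to the unit. In the original chart put
\[
\psi(x)=\int f(x)\,\chi(f)\,d\nu(f).
\]
For $h$ near the unit, $\psi(h(0))=\int f(0)\,\chi(fh^{-1})\,d\nu(f)$ depends smoothly on $h$. So $\psi$ is smooth on a small neighborhood of $0$ in $\hat M$, which we can fix independently of $\chi$. If the support of $\chi$ is small enough, then $\psi$ is uniformly close to the original coordinate map. By degree theory the image of that neighborhood has interior points. By Sard's theorem $\psi$ has a regular point $h(0)$ with $h$ close to the unit.

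Thus $\psi\circ h$ is a smooth chart of $\hat M$ at $0$. It is an average of the maps $fh$, so it has bounded variation in the original chart by Lemma~\ref{lem:small}(b). This proves the first assertion.

On $\hat M$, the Radon measure $\vol_g$ is $\Gamma$-invariant. Averaging its translates against $\chi$ shows that it has a smooth density, which is positive by transitivity. So $M$ and $\hat M$ have the same null sets. Up to a null set, $M$ is a countable union of measurable sets on which the $BV$ map $\iota$ is Lipschitz. By the area formula, the set where its approximate differential is singular has null image, and is therefore null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Lemma~\ref{lem:BV}, $\hat g=\iota_*g$ is a measurable field of quadratic forms of signature $(p,q)$, defined almost everywhere on $\hat M$. By Corollary~\ref{cor:vol} and the chain rule, each $\gamma\in\Gamma$ preserves $\hat g$ almost everywhere. By Fubini's theorem there is $y\in U$ with
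\[
\hat g_{h(y)}=h_*\hat g_y\quad\text{for almost all }h\in\cG\text{ near the unit}.
\]
The right side is analytic in $h$ and agrees almost everywhere with a function of $h(y)$. So it descends to an analytic tensor field near $y$, which equals $\hat g$ almost everywhere. By transitivity $\hat g$ has an analytic representative on all of $\hat M$. This representative is non-degenerate and $\Gamma$-invariant everywhere.
\end{proof}

If $q=0$, the maps averaged in Lemma~\ref{lem:BV} are uniformly Lipschitz. Then $\iota$ is a locally Lipschitz homeomorphism whose differential is almost everywhere an isometry. It is thus quasiconformal, and its inverse has the same properties. So $\iota$ preserves distances, which is the theorem of \cite{LN}.

\begin{proof}[Proof of the Main Theorem, part (1)]
Apply Theorem~\ref{thm:weak} to the pseudogroup $\Gamma_0$ of $C^1$-isometries. For $\gamma\in\Gamma_0$ we have $\iota\circ\gamma=\hat\gamma\circ\iota$ with $\hat\gamma$ analytic. Call $x\in M$ \emph{regular} if, in charts, there is a matrix $A(x)$ such that the measure $D\iota-A(x)\,dy$ has total variation $o(r^n)$ on $B_r(x)$. Almost every point is regular. By the chain rule for continuous $BV$ maps, regularity is preserved under $C^1$-changes of coordinates in source and target. Hence it is preserved by $\Gamma_0$. So every point is regular, and
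\begin{equation}\label{eq:cocycle}
A(\gamma(x))\,D\gamma(x)=D\hat\gamma(\iota(x))\,A(x).
\end{equation}
A singular measure has infinite density at almost every point with respect to itself. Therefore $D\iota$ has no singular part, and $D\iota=A\,dy$.

The function $A$ is everywhere the pointwise limit of the mollifications of $D\iota$. By Baire's theorem it has a point of continuity. By \eqref{eq:cocycle} it is continuous everywhere. Thus $\iota$ is of class $C^1$, and $\iota^*\hat g=g$ holds at every point. As $g$ is non-degenerate, $\iota$ is a $C^1$-diffeomorphism.
\end{proof}

\section{Elliptic \texorpdfstring{$G$}{G}-structures}\label{sec:G}

We turn to part (2). A $G$-structure is a section $\sigma$ of the quotient of the frame bundle by $G$. In a chart it is a map to $GL_n(\R)/G$, and its automorphisms are the $C^1$-diffeomorphisms with $Df(x)\sigma(x)=\sigma(f(x))$. We assume that local automorphisms act transitively, that $\sigma$ is of class $C^\alpha$ in some $C^1$-chart for some $0<\alpha<1$, and that the Lie algebra $\mathfrak g$ of $G$ contains no matrix of rank one. Here $C^s$ denotes the H\"older class of non-integer order $s$.

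Let $\mathfrak m$ be the orthogonal complement of $\mathfrak g$ among all matrices, and let $\pi$ be the orthogonal projection onto $\mathfrak m$. Then $k\mapsto(I+k)G$, for small $k\in\mathfrak m$, parametrizes $GL_n(\R)/G$ near the base point. The divergence of a matrix field is taken row by row, in the sense of distributions.

\begin{prop}[Smoothness in a Coulomb gauge]\label{prop:G}
There is a $C^1$-chart onto a ball $\Omega$ in which $\sigma=(I+h)G$ with $h\in C^\infty(\Omega,\mathfrak m)$ and $\dv h=0$.
\end{prop}

The chart is constructed in Section~\ref{sub:gauge}, and $h$ is shown to be smooth in Section~\ref{sub:gain}. We use the classical Schauder and $L^p$ estimates for divergence form systems satisfying the Legendre--Hadamard condition \cite{GM,Mo}.

\subsection{Choosing the gauge}\label{sub:gauge}
For small $P$ and $k$, define $a(P,k)\in\mathfrak m$ and $A(P,k)$ by
\[
(I+P)(I+k)G=(I+a(P,k))G,\qquad A(P,k)=a(P,k)\cof(I+P)-k.
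\]
Both maps are smooth, and
\[
a(0,k)=k,\qquad A(0,k)=0,\qquad \partial_Pa(0,0)=\partial_PA(0,0)=\pi.
\]
By hypothesis $\langle\pi P,P\rangle=|\pi P|^2>0$ for every $P$ of rank one. This is the Legendre--Hadamard condition for the operator $Lv=\dv(\pi Dv)$. We also recall the Piola identity: if $\phi$ is a $C^1$-diffeomorphism and $H$ is a continuous matrix field, then $\dv H=0$ if and only if $\dv((H\circ\phi)\cof D\phi)=0$.

\begin{lem}[Existence of the gauge]\label{lem:gauge}
For every $\varepsilon_0>0$ there is a $C^1$-chart onto a ball $\Omega$ in which $\sigma=(I+h)G$ with $h\in C^\alpha(\Omega,\mathfrak m)$, $|h|\le\varepsilon_0$ and $\dv h=0$.
\end{lem}

\begin{proof}
After an affine change of coordinates, $\sigma=(I+k)G$ near $0$ with $k\in C^\alpha$ and $k(0)=0$. In a new chart $\phi=\id+v$ the structure is represented by $h=a(Dv,k)\circ\phi^{-1}$. So we have to solve $\dv(A(Dv,k)+k)=0$ near $0$. This equation is invariant under the scaling $k\mapsto k(r\,\cdot)$, $v\mapsto r^{-1}v(r\,\cdot)$. We may therefore assume that $k$ is as small as we wish in $C^\alpha(\overline B_1)$.

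The Dirichlet problem $Lv=\dv H$, $v|_{\partial B_1}=0$, has a bounded solution operator $\mathcal S:C^\alpha(\overline B_1)\to C^{1+\alpha}(\overline B_1)$. The implicit function theorem solves
\[
v+\mathcal S\big(A(Dv,k)-\pi Dv+k\big)=0
\]
with $v$ small in $C^{1+\alpha}$, as required.
\end{proof}

We work in such a chart, with $\varepsilon_0$ small in terms of $G$ and $\alpha$. An \emph{$\varepsilon$-automorphism} on a ball $B\Subset\Omega$ is an automorphism $f=\id+u:B\to\Omega$ with $|u|,|Du|\le\varepsilon$. We always assume $\varepsilon\le\varepsilon_0$. By the Piola identity and $\dv h=0$, such a map satisfies
\begin{equation}\label{eq:auto}
h\circ f=a(Du,h),\qquad \dv A(Du,h)=0.
\end{equation}
The purpose of the gauge is that $h\circ f$ does not occur in the second equation.

\begin{lem}[Initial regularity]\label{lem:initial}
If $B'\Subset B$, the $\varepsilon_0$-automorphisms on $B$ are uniformly bounded in $C^{1+\alpha/2}(B')$.
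\end{lem}

\begin{proof}
For small $e\in\R^n$, the difference $v=u(\cdot+e)-u$ solves a linear system $\dv(b\,Dv)=\dv H$, where $|b-\pi|\le C\varepsilon_0$, $|H|\le C|e|^\alpha$ and $|v|\le|e|$. For small $\varepsilon_0$, the interior $L^{2n/\alpha}$ estimate for $L$ persists under this perturbation. It gives $\|Du(\cdot+e)-Du\|_{L^{2n/\alpha}}\le C|e|^\alpha$ on compact subsets of $B$. By Campanato's criterion, $Du$ is bounded in $C^{\alpha/2}(B')$.
\end{proof}

The next lemma is a local analogue of a theorem of Effros \cite{Ef}.

\begin{lem}[Nearby points are related by small automorphisms]\label{lem:effros}
For $z\in\Omega$ there is $R>0$ with $B_{6R}(z)\subset\Omega$ such that the following hold.
\begin{enumerate}
\item[(a)] Each point of $\overline B_{4R}(z)$ is the image of $z$ under an $\varepsilon_0$-automorphism on $B_{5R}(z)$.
\item[(b)] For each $\varepsilon>0$ there is $\rho>0$ such that any $x,y\in\overline B_{4R}(z)$ with $|x-y|<\rho$ satisfy $y=f(x)$ for an $\varepsilon$-automorphism $f$ on $B_{5R}(z)$.
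\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal O(x,r,\varepsilon)$ be the set of images of $x$ under $\varepsilon$-automorphisms on $B_r(z)$. By Lemma~\ref{lem:baire} there is $r$ with $B_{5r}(z)\subset\Omega$ such that $\mathcal O(z,4r,\varepsilon)$ is never meagre. For small $\varepsilon$ this set is compact by Lemma~\ref{lem:initial}, so it has an interior point $f_0(z)$. Composing with $f_0^{-1}$ shows that $\mathcal O(z,3r,3\varepsilon)$ is a neighborhood of $z$. Choose $R<r/5$ with $\overline B_{4R}(z)\subset\mathcal O(z,3r,\min\{\varepsilon_0,r/10\})$. This gives (a).

Let $x=\gamma(z)\in\overline B_{4R}(z)$, with $\gamma$ as just provided. If $f\to\id$ in $C^1(B_{3r}(z))$, then $\gamma f\gamma^{-1}\to\id$ in $C^1(B_{2r}(z))$. Hence $\mathcal O(x,2r,\varepsilon/3)$ is a neighborhood of $x$ for every $\varepsilon$. Let $\rho$ be a Lebesgue number of the cover of $\overline B_{4R}(z)$ by the interiors of these sets. Two points $f_1(x),f_2(x)$ of one such set are related by $f_2f_1^{-1}$. For small $\varepsilon$ this is an $\varepsilon$-automorphism on $B_r(z)$.
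\end{proof}

\subsection{Gaining regularity}\label{sub:gain}
For non-integer $s>0$ consider the following statement.
\begin{enumerate}
\item[$(\mathrm R_s)$] $h\in C^s_{\mathrm{loc}}(\Omega)$, and for all balls $B'\Subset B\Subset\Omega$ the $\varepsilon_0$-automorphisms on $B$ are uniformly bounded in $C^{1+s}(B')$.
\end{enumerate}
It holds for $s=\alpha/2$. From now on we assume $(\mathrm R_s)$. Put $\kappa=\min\{s,1\}$, and choose $\beta\in[\kappa/4,\kappa/2]$ such that $s'=s+\beta$ is not an integer. We will prove $(\mathrm R_{s'})$.

Since the $C^{s'}$-norm of $h$ is not yet known to be finite, we use, for $t\ge1$,
\[
\|w\|_{t,B}=\inf_{w=w_0+w_1}\big(t\|w_0\|_{C^s(B)}+\|w_1\|_{C^{s'}(B)}\big),\qquad \mu(r)=r^{s'}+r^s/t.
\]
These norms are finite on $C^s(B)$. A bound for them which is uniform in $t$ is a bound in $C^{s'}(B)$. Below, constants $C$ may depend on the exponents, the balls and the bounds in $(\mathrm R_s)$. They do not depend on $t$, $r$, $\varepsilon$, or on the parameters $r_0$ and $K$ introduced later.

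Fix an integer $m>s+2$ and $\varphi\in C_c^\infty(B_1)$ with integral one and vanishing moments of orders $1,\dots,m$. Let $S_r$ be convolution with $r^{-n}\varphi(\cdot/r)$, and put
\[
P_r=1-S_r,\qquad Q_r=P_r^2=1-\tilde S_r,\qquad \tilde S_r=2S_r-S_r^2.
\]

\begin{lem}[Three estimates for mollifiers]\label{lem:moll}
Let $B'\Subset B$, and let $r,r_0$ be sufficiently small.
\begin{enumerate}
\item[(a)] On $B'$ one has $\|Q_rw\|_\infty\le Cr^\beta\|P_rw\|_{C^\beta(B'')}\le C\mu(r)\|w\|_{t,B}$, where $B'\Subset B''\Subset B$.
\item[(b)] If $w$ is bounded and continuous near $\overline B$ and $|Q_rw|\le\Lambda\mu(r)$ on $B$ for all $r\le r_0$, then $\|w\|_{t,B'}\le C\Lambda+C_{r_0}\|w\|_\infty$, with $C_{r_0}$ independent of $t$.
\item[(c)] If $\Theta$ is smooth and $w$ is bounded in $C^s(B)$, then
\[
P_r(\Theta(w))=\Theta'(w)P_rw+E_r,\qquad\|E_r\|_{C^\beta(B')}\le Cr^s.
\]
\end{enumerate}
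\end{lem}

\begin{proof}
Taylor's formula gives $\|P_rw\|_\infty\le Cr^\tau\|w\|_{C^\tau}$ for $\tau\le m$. By interpolation, $\|P_rw\|_{C^{\theta}}\le Cr^{\tau-\theta}\|w\|_{C^\tau}$ for $\theta\le\tau$. This implies (a).

For (b), put $r_j=2^{-j}r_0$ and write $w=\tilde S_{r_0}^2w+\sum_{j\ge0}w_j$, where
\[
w_j=(\tilde S_{r_{j+1}}^2-\tilde S_{r_j}^2)w=(\tilde S_{r_{j+1}}+\tilde S_{r_j})(Q_{r_j}-Q_{r_{j+1}})w.
\]
On $B'$ we have $|D^iw_j|\le C\Lambda\mu(r_j)r_j^{-i}$ for $i\le m$. Since $s$ and $s'$ are not integers, the terms with $r_j^{s'}\le r_j^s/t$ sum to a function of $C^s$-norm at most $C\Lambda/t$, and the others sum to a function of $C^{s'}$-norm at most $C\Lambda$.

Part (c) is a form of Bony's paralinearization \cite{Bo}. Fix $x$ and write
\[
\Theta(w(y))=\Theta(w(x))+\Theta'(w(x))(w(y)-w(x))+\Theta_2(w(y)-w(x)),
\]
where $\Theta_2$ vanishes to second order at $0$. Then $E_r(x)$ is the value at $x$ of $P_r$ applied to the last term. Let $T$ be the Taylor polynomial of $w-w(x)$ at $x$ of degree $\lfloor s\rfloor$. The last term equals $\Theta_2(T(y))+O(|y-x|^{s+\kappa})$, and $\Theta_2\circ T$ is smooth. Hence $\|E_r\|_\infty\le Cr^{s+\kappa}$. Estimating the two terms that define $E_r$ separately gives $\|E_r\|_{C^\kappa}\le Cr^{s-\kappa}$. Interpolation proves (c), because $\beta\le\kappa/2$.
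\end{proof}

\begin{lem}[Small automorphisms almost preserve high frequencies]\label{lem:key}
Let $f=\id+u$ be an $\varepsilon$-automorphism on $B$, and let $B'\Subset B$. For $r$ small in terms of $B$ and $B'$,
\[
|Q_rDu|+|Q_r(h\circ f-h)|\le C\mu(r)\big(\varepsilon\|h\|_{t,B}+1\big)\quad\text{on }B'.
\]
\end{lem}

\begin{proof}
All norms are taken on suitable balls between $B'$ and $B$. Put $w=(Du,h)$ and $Z=r^{-\beta}\mu(r)(\varepsilon\|h\|_{t,B}+1)$. Note that $Z\ge r^s$. Apply $P_r$ to the second equation in \eqref{eq:auto}. By Lemma~\ref{lem:moll}(c),
\[
\dv\big(\partial_PA(w)\,DP_ru\big)=-\dv\big(\partial_kA(w)P_rh+E_r\big).
\]
The coefficients on the left are close to $\pi$ and bounded in $C^\beta$. Since $A(0,k)=0$, we have $|\partial_kA(w)|\le C\varepsilon$. Therefore
\[
\|\partial_kA(w)P_rh+E_r\|_{C^\beta}\le C\varepsilon\|P_rh\|_{C^\beta}+C\|P_rh\|_\infty+Cr^s\le CZ.
\]
Also $|P_ru|\le Cr^{1+s}$. The interior Schauder estimate gives $\|P_rDu\|_{C^\beta}\le CZ$.

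By \eqref{eq:auto}, $h\circ f-h=\Theta(w)$ with $\Theta(P,k)=a(P,k)-k$. Again $\Theta(0,k)=0$. So Lemma~\ref{lem:moll}(c) and the same bounds give $\|P_r(h\circ f-h)\|_{C^\beta}\le CZ$. The first inequality of Lemma~\ref{lem:moll}(a) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:G}]
Fix $z\in\Omega$, take $R$ from Lemma~\ref{lem:effros}, and put $H_1=\|h\|_{t,B_R(z)}$ and $H_4=\|h\|_{t,B_{4R}(z)}$. We bound each of these finite numbers in terms of the other.

Let $\gamma$ be as in Lemma~\ref{lem:effros}(a). Lemma~\ref{lem:key} on $B_R(z)$ and Lemma~\ref{lem:moll}(a),(b) give $\|h\circ\gamma\|_{t,B_{R/2}(z)}\le C(H_1+1)$. Since $s'\le1+s$, composition with $\gamma^{-1}$ is bounded on both $C^s$ and $C^{s'}$. So the same bound holds for $h$ on $B_{R/4}(\gamma(z))$. Finitely many of these balls cover $\overline B_{4R}(z)$, and a partition of unity yields
\begin{equation}\label{eq:up}
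H_4\le C(H_1+1).
\end{equation}

For the converse, let $\varepsilon>0$ and $K\ge1$. Let $r\le r_0$, where $Kr_0<\rho(\varepsilon)$ and $Kr_0$ is small compared with $R$ and $1$. Let $x\in B_{2R}(z)$ and $|y-x|\le Kr$. By Lemma~\ref{lem:effros}(b), $y=f(x)$ for an $\varepsilon$-automorphism $f$. We claim that for $\tau\in\{s,s'\}$ and $w\in C^\tau(B_{4R}(z))$,
\begin{equation}\label{eq:comp}
|Q_r(w\circ f)(x)-Q_rw(y)|\le C(\varepsilon^\kappa+r^{1/2})\,r^\tau\|w\|_{C^\tau}.
\end{equation}
Normalize $\|w\|_{C^\tau}=1$, and write $w=T+w'$, where $T$ is the Taylor polynomial at $y$ of degree $\lfloor\tau\rfloor$. Then $Q_rT=0$, and by $(\mathrm R_s)$ we have $|Q_r(T\circ f)|\le Cr^{1+s}\le Cr^{\tau+1/2}$. For $|e|\le2r$ we have $|f(x+e)-(y+e)|\le2\varepsilon r$. Hence
\[
|w'(f(x+e))-w'(y+e)|\le C\varepsilon^{\min\{\tau,1\}}r^\tau.
\]
This proves \eqref{eq:comp}. Apply it to both parts of a decomposition of $h$, and use Lemma~\ref{lem:key} on $B_{4R}(z)$. We obtain
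\[
|Q_rh(x)-Q_rh(y)|\le C\mu(r)\big((\varepsilon^\kappa+r_0^{1/2})H_4+1\big).
\]
Integrating in $y$ against the kernel of $S_{Kr}$ gives the same bound for $|Q_rh(x)-S_{Kr}Q_rh(x)|$. On the other hand,
\[
|Q_rS_{Kr}h(x)|\le Cr^m\sup_{B_{2r}(x)}|D^mS_{Kr}h|\le CK^{-m}\mu(Kr)H_4\le CK^{-1}\mu(r)H_4.
\]
The operators $Q_r$ and $S_{Kr}$ commute, so we have bounded $Q_rh$ on $B_{2R}(z)$ for all $r\le r_0$. By Lemma~\ref{lem:moll}(b),
\begin{equation}\label{eq:down}
H_1\le C\big(\varepsilon^\kappa+r_0^{1/2}+K^{-1}\big)H_4+C_{r_0}.
\end{equation}

Choose first $\varepsilon$ and $K^{-1}$, and then $r_0$, sufficiently small and independent of $t$. Then \eqref{eq:up} and \eqref{eq:down} bound $H_1$ uniformly in $t$. Thus $h\in C^{s'}(B_R(z))$. As $z$ is arbitrary, $h\in C^{s'}_{\mathrm{loc}}(\Omega)$. The estimate for $Q_rDu$ in Lemma~\ref{lem:key}, together with Lemma~\ref{lem:moll}(b), now gives the second half of $(\mathrm R_{s'})$. Each step increases the exponent by at least $\alpha/8$, so $h$ is smooth.
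\end{proof}

\begin{proof}[Proof of the Main Theorem, part (2)]
The local automorphisms with values in the chart $\Omega$ of Proposition~\ref{prop:G} form a $C^1$-atlas of $M$, and $\sigma$ is smooth in each of its charts. The transition maps are $C^1$-automorphisms $\gamma$ between open subsets of $\Omega$. It remains to show that they are smooth.

Given $x_0$, choose an affine map $T$ such that $f=T\circ\gamma=\id+u$ satisfies $u(x_0)=0$ and $Du(x_0)=0$. Then $f$ carries $\sigma$ to the smooth structure $T_*\sigma$. Near $x_0$ the latter has the form $(I+h')G$ with $h'(x_0)=h(x_0)$. Hence
\[
\dv\big(a(Du,h(x))-h'(x+u)\big)=0
\]
near $x_0$. This quasilinear system has smooth coefficients and satisfies the Legendre--Hadamard condition, since $\partial_Pa$ is close to $\pi$. The argument of Lemma~\ref{lem:initial} shows that $Du$ is H\"older continuous, and Schauder theory then shows that $u$ is smooth.
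\end{proof}

\end{document}
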